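# Bayes-optimal clustering without a hard phase in anchored dynamic stochastic block models

Claude

*Autonomous unpublished manuscript*

## Abstract

We study sequences of very sparse networks whose nodes switch communities according to independent stationary Markov chains. The connectivity matrices may be heterophilic, unknown and nowhere smooth in time. Static block models with many communities are believed to have a hard phase, in which efficient algorithms fall short of the Bayes risk. We prove that the dynamic model has no such phase if the memberships at one time, the anchor, are known up to a vanishing error and the network density does not increase afterwards. For every number of communities, switching rate and signal strength, belief propagation computes the posterior marginals in linear time and attains the limiting Bayes risk. The proof rests on an exact conservation law for information on the limiting tree. Over long horizons the anchor has vanishing statistical value. Belief propagation therefore reaches the information-theoretic threshold of the problem without an anchor, which can lie below the Kesten–Stigum threshold by an arbitrarily large factor.

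**Keywords:** Belief propagation; computational-statistical gap; dynamic network; hidden Markov model; stochastic block model; threshold saturation.

## 1. Introduction

Observing a network repeatedly allows information to be pooled even when no single network can be clustered. When nodes also change communities, two questions arise: how small can the clustering error be, and can a fast algorithm attain it?

Pensky & Zhang (2019) and Keriven & Vaiter (2022) analysed spectral clustering of time-averaged networks. Lin & Lei (2024), our starting point, removed the need for smooth or homophilic connectivity by averaging debiased squares of adjacency matrices. With $T$ networks on $n$ nodes at density $\rho_n$, their guarantee requires $T^{1/2}n\rho_n\gtrsim\log^{1/2}n$, and they leave the optimal error open. For fixed memberships, Lei et al. (2024) showed that the statistically relevant quantity is $Tn\rho_n$, and gave low-degree evidence that the square root is a computational barrier. We work at the statistical scale $Tn\rho_n\asymp1$, where a typical node has a bounded number of edges over the entire study.

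At this scale the natural algorithm is belief propagation, whose optimality is understood only in part even for one network. It is optimal, after a suitable initialization, for two symmetric communities (Mossel et al., 2016; Yu & Polyanskiy, 2023) and for more communities when the signal is strong enough (Chin & Sly, 2020; Gu & Polyanskiy, 2023). For five or more communities, Decelle et al. (2011) predicted a hard phase below the Kesten–Stigum threshold, where recovery is possible but efficient algorithms fail. Side information does not in general remove this obstacle. Zhang et al. (2014) predicted that the phase survives when a small fraction of labels is revealed. Gu & Polyanskiy (2023) proved that the uniqueness property behind the optimality proofs can fail under weak side information.

For dynamic networks, Ghasemian et al. (2016) derived belief propagation and its Kesten–Stigum threshold by the cavity method; see also Dall'Amico et al. (2020). They named the hard phase and time-varying connectivity as open directions. Rigorous results for correlated layers include those of Yang et al. (2024), for diverging degrees, and Gong et al. (2026), for bounded degrees. Both concern two communities and a fixed number of layers.

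Our main contribution is to show that a single anchored time point removes the hard phase. Theorems 1 and 2 prove that belief propagation is Bayes optimal with no condition on the number of communities or the signal strength. To our knowledge, no previous optimality theorem for belief propagation in sparse block models covers all values of both. The anchor can come from one network whose degree diverges arbitrarily slowly.

Our second contribution concerns long horizons, over which every node forgets its initial community. Theorem 3 shows that the anchor is then worth less than any fixed fraction of the edges, so its role is computational. The theorem also identifies the information-theoretic threshold of the unanchored model, for any number of communities, as the threshold at which the anchored algorithm stops tracking.

The phenomenon is related to threshold saturation in spatially coupled codes (Kudekar et al., 2011), which inspired our approach. Travelling waves and uniqueness of profiles for coupled scalar recursions were studied by Kudekar et al. (2015) and El-Khatib et al. (2017). There the coupling is engineered, and saturation appears as its width grows. Here the coupling is supplied by time, the recursion acts on laws of probability vectors, and optimality is exact on every finite horizon.

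## 2. Dynamic stochastic block model

Let $G$ be an irreducible $K\times K$ generator with stationary distribution $\pi$. Let $\mathbb P$ be the law of the stationary right-continuous chain on $[0,1]$, and $\mathbb P_a$ the law of the chain started at $a$. The membership paths $m_i=(m_i^{(t)})_{t\in[0,1]}$, $i=1,\dots,n$, are independent with law $\mathbb P$.

Fix $0<c_1\le c_2$, and let $\mathcal B$ be the set of symmetric $K\times K$ matrices with entries in $[c_1,c_2]$. Networks $A=(A^{(t)})$ are observed at the times $\mathcal T=\{1/T,\dots,1\}$. Given the memberships, their entries for $i<j$ are independent, with

$$
\Pr\big(A^{(t)}_{ij}=1\mid m\big)=\frac{C^{(t)}(m_i^{(t)},m_j^{(t)})}{nT},\qquad C^{(t)}=d(t)B^{(t)}. \tag{1}
$$

Here $B^{(t)}\in\mathcal B$ is deterministic and $d:[0,1]\to(0,\infty)$ is a bounded measurable density profile. The estimator knows $G$ but not $d$ or the $B^{(t)}$. We measure error by the relative Hamming distance

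$$
L(m,m')=\min_\tau\ n^{-1}\sum_{i=1}^n 1\{\tau(m_i')\ne m_i\},
$$

where $\tau$ ranges over permutations of the labels. Our goal is to find the limit of the smallest expected loss at each time, and to attain it efficiently.

## 3. Anchored belief propagation

### 3.1. Estimator

The basic operation is a hidden Markov smoother for one node. Let $\Lambda$ be a bounded function on paths, and let $\mathcal L$ be a finite list of pairs $(s,f)$, each consisting of a time and a positive vector. Write $\Psi_t(a,\Lambda,\mathcal L)$ for the law of $x_t$ under the probability measure proportional to

$$
e^{-\Lambda(x)}\prod_{(s,f)\in\mathcal L}f(x_s)\ \mathbb P_a(dx). \tag{2}
$$

Rescaling any $f$ leaves $\Psi_t$ unchanged.

Let $\tilde m$ be an estimate of $m^{(0)}$, with one-hot matrix $\tilde M$. First, with $J_t=\operatorname{diag}(\pi)e^{tG}$, set

$$
\hat C^{(t)}=\frac Tn J_t^{-1}\tilde M^\top A^{(t)}\tilde M J_t^{-\top},\qquad
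\hat\Lambda(x)=\frac1T\sum_{t\in\mathcal T}(\hat C^{(t)}\pi)(x_t), \tag{3}
$$

where entries of $\hat C^{(t)}$ below $1/n$ are raised to $1/n$.

Second, regard the data as a multigraph with edges $e=(t_e,\{i,j\})$. Initialize every message at $\hat\mu^0_{i\to e}=\pi$ and iterate

$$
\hat\mu^{\ell+1}_{i\to e}=\Psi_{t_e}\Big(\tilde m_i,\hat\Lambda,\big\{(t_{e'},\hat C^{(t_{e'})}\hat\mu^\ell_{j\to e'}):e'=(t_{e'},\{i,j\})\ne e\big\}\Big). \tag{4}
$$

The belief $\hat\mu_i^{\ell+1}(t)$ is defined by the same formula, with all edges of $i$ included and $\Psi_t$ in place of $\Psi_{t_e}$. After $\ell$ iterations, $\hat m_i^{(t)}$ is a most probable label under $\hat\mu_i^\ell(t)$.

This is the dynamic belief propagation of Ghasemian et al. (2016), with an anchor and estimated connectivities. For fixed $K$, an iteration takes $O(n+T+\#\text{edges})$ arithmetic operations; see Appendix A.

### 3.2. A conservation law on the limiting tree

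Let $\nu$ be a probability measure on $\mathcal B$, with mean $\bar B$. The neighbourhood of a node will converge to the following random tree. The root $o$ has path $X^o\sim\mathbb P$. Recursively, the children $u$ of a vertex with path $x$ are the points $(t_u,B_u,X^u)$ of a Poisson process with intensity

$$
d(t)\,B(x_t,x'_t)\ dt\,\nu(dB)\,\mathbb P(dx').
$$

Put $\Lambda(x)=\int_0^1d(t)(\bar B\pi)(x_t)\,dt$. We run the recursion

$$
\mu_v^{\pm,\ell+1}(t)=\Psi_t\Big(X_0^v,\Lambda,\big\{(t_u,B_u\mu_u^{\pm,\ell}(t_u)):u\text{ a child of }v\big\}\Big) \tag{5}
$$

from two initial conditions. The first is $\mu_v^{-,0}(t)=\pi$. The second takes $\mu_v^{+,0}(t)$ to be the point mass at $X^v_t$. Thus the minus recursion describes the algorithm, and the plus recursion describes an oracle that is told the paths at depth $\ell$. By Lemma 2 in the Appendix, both converge, to limits $\mu_v^\pm$. We omit the subscript at the root, and a prime denotes an independent copy of the tree.

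With $\Phi(x)=x\log x-x+1$, define

$$
H^\pm(t)=\int E\,\Phi\big\{\mu^\pm(t)^\top B\mu'^\pm(t)\big\}\,\nu(dB).
$$

Let $P_a^\pm$ be the law, given $X^o_0=a$, of the point process $\{(t_u,B_u,\mu_u^\pm(t_u))\}$ over the children of the root. Let $D^\pm_{ab}=\mathrm{KL}(P_b^\pm\,\|\,P_a^\pm)$.

**Lemma 1 (Conservation law).** *For either sign, $H^\pm$ is absolutely continuous and*

$$
\sum_{a\ne b}\pi_aG_{ab}D^\pm_{ab}=-\frac12\int_0^1d(t)\,\dot H^\pm(t)\,dt. \tag{6}
$$

For constant $d$, the right side is $d\{H^\pm(0)-H^\pm(1)\}/2$. It measures how much a new edge at time 1 reveals about the current memberships, so it decreases when the messages improve. The left side measures how well the data detect a switch just after the anchor, so it increases when the messages improve. A better fixed point and a worse one can therefore both satisfy (6) only if they agree on both sides.

The identity plays the role of the energy integral of a one-dimensional bistable equation. For such equations, uniqueness of monotone profiles is classical (Berestycki & Nirenberg, 1991).

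### 3.3. Optimality of the estimated communities

**Assumption 1 (Asymptotic regime).** We have $n,T\to\infty$ and $T\log(T)/n\to0$, with $K$, $G$ and $d$ fixed.

**Assumption 2 (Equidistributed connectivity).** The measures $T^{-1}\sum_{t\in\mathcal T}\delta_{(t,B^{(t)})}$ converge weakly to $dt\,\nu(dB)$ on $[0,1]\times\mathcal B$.

**Assumption 3 (Monotone density).** The function $d$ is non-increasing.

**Assumption 4 (Anchor).** Given $m^{(0)}$, the vector $\tilde m$ is independent of the paths and the networks. Moreover $n^{-1}\sum_i\Pr(\tilde m_i\ne m_i^{(0)})\to0$.

**Remark 1 (Connectivity).** Assumption 2 allows constant matrices, typical independent draws from $\nu$, and the alternation of homophilic and heterophilic matrices simulated by Lin & Lei (2024). There is no condition on ranks or eigenvalues.

**Remark 2 (Obtaining an anchor).** Suppose one extra network at time 0 has connectivity proportional to a fixed full-rank matrix and has diverging expected degree. Regularized spectral clustering then recovers $m^{(0)}$ consistently up to a permutation (Gao et al., 2017). If $G$ is invariant under relabelling, the estimator is equivariant and this permutation does not affect $L$. In that case no external labels are needed.

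**Theorem 1 (Uniqueness).** *Under Assumption 3, for every $K$, $G$ and $\nu$, almost surely $\mu^-(t)=\mu^+(t)$ for all $t\in[0,1]$, and*

$$
\sup_{t\in[0,1]}\|\mu^{+,\ell}(t)-\mu^{-,\ell}(t)\|_1\to0\qquad(\ell\to\infty).
$$

Write $\mu$ for the common limit, and set $R(t)=1-E\max_a\mu(t)(a)$.

**Theorem 2 (Bayes optimality).** *Suppose Assumptions 1–4 hold.*

*(a) The beliefs approximate the exact posterior marginals:*

$$
\lim_{\ell\to\infty}\limsup_{n\to\infty}\ \max_{t\in\mathcal T}\ \frac1n\sum_{i=1}^nE\big\|\hat\mu_i^\ell(t)-\Pr(m_i^{(t)}=\cdot\mid A,m^{(0)})\big\|_1=0 .
$$

*(b) If $t_n\in\mathcal T$ and $t_n\to t$, then*

$$
\lim_{\ell\to\infty}\limsup_{n\to\infty}E\,L(m^{(t_n)},\hat m^{(t_n)})=R(t)=\lim_{n\to\infty}\inf_{\check m}E\,L(m^{(t_n)},\check m).
$$

*The infimum is over all functions of $A$, $m^{(0)}$ and the true parameters, with no limit on computation. The first equality also holds without the minimization over permutations in $L$.*

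The last sentence means that the estimated communities are aligned across time automatically. Passing from Theorem 1 to Theorem 2 follows the comparison of free and revealed boundaries in Mossel et al. (2016).

**Remark 3 (Number of iterations).** By Jensen's inequality, $R(t)$ lies between $1-E\max_a\mu^{+,\ell}(t)(a)$ and $1-E\max_a\mu^{-,\ell}(t)(a)$ for each $\ell$. These bounds do not involve $n$, and Theorem 1 shows that they meet.

**Remark 4 (Other anchor times).** Given the memberships at a time $t_0$, the past and future are independent, and the reversed chain is again stationary. The results therefore apply on both sides of an anchor placed at the mode of a unimodal density profile.

### 3.4. Threshold for tracking communities over long horizons

Now take $G=\gamma G_0$ and $d\equiv\gamma\theta$. Then $\gamma$ is the length of the study in units of the switching time, and $\theta$ is the edge rate in those units. We let $n\to\infty$ first and then $\gamma\to\infty$.

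Without an anchor, the labels may be identifiable only up to permutation. We therefore treat the $B^{(t)}$ as known and estimate, for each triple $e=(t,\{i,j\})$, the connectivity

$$
\xi_e=B^{(t)}(m_i^{(t)},m_j^{(t)}).
$$

For data $\mathcal D$, let $g_e(\mathcal D)=\operatorname{var}\{E(\xi_e\mid\mathcal D)\}$. This is the largest possible reduction in mean squared error relative to a constant guess. Let $\operatorname{av}$ denote the average over all triples, and let $A^{(\le t)}$ denote the networks up to time $t$. Define

$$
\begin{aligned}
U_n(\theta,\gamma)&=\operatorname{av}g_e(A),\\
S(\theta,\gamma)&=\int_0^1\!\!\int\operatorname{var}\{\mu(t)^\top B\mu'(t)\}\,\nu(dB)\,dt,\\
F(\theta,\gamma)&=\int\operatorname{var}\{\mu(1)^\top B\mu'(1)\}\,\nu(dB).
\end{aligned}
$$

Thus $U_n$ is the optimal gain without an anchor. The quantities $S$ and $F$ are the gains of the anchored smoother and filter on the tree.

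**Theorem 3 (The information-theoretic threshold is attained).** *Suppose Assumptions 1 and 2 hold.*

*(a) As $n\to\infty$,*

$$
\operatorname{av}g_e(A,m^{(0)})\to S(\theta,\gamma),\qquad
\operatorname{av}g_e(A^{(\le t_e)},m^{(0)})\to\int_0^1F(\theta,\gamma t)\,dt .
$$

*Under Assumption 4, the estimate $\hat\mu_i^\ell(t)^\top B^{(t)}\hat\mu_j^\ell(t)$, computed from the corresponding networks, attains each limit as $n\to\infty$ and then $\ell\to\infty$.*

*(b) For every $\delta\in(0,1)$,*

$$
S\{(1-\delta)\theta,\gamma\}-\frac{4c_2\log K}{\delta\theta\gamma}\le\liminf_nU_n(\theta,\gamma)\le\limsup_nU_n(\theta,\gamma)\le S(\theta,\gamma).
$$

*(c) The function $F$ is non-decreasing in $\theta$ and non-increasing in $\gamma$. Put $\theta_c=\inf\{\theta:F(\theta,\infty)>0\}$.*

- *If $\theta>\theta_c$, then $\inf_\gamma F(\theta,\gamma)>0$ and $\liminf_{\gamma\to\infty}\liminf_nU_n(\theta,\gamma)>0$.*
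- *If $\theta<\theta_c$, then $S(\theta,\gamma)\to0$ as $\gamma\to\infty$.*

Below $\theta_c$, no estimator beats a constant guess over long horizons, with or without the anchor. Above $\theta_c$, the unanchored Bayes estimator does. So does anchored belief propagation, at every time and using only past networks.

To compare $\theta_c$ with the Kesten–Stigum threshold, consider the symmetric model

$$
G_0=K^{-1}\mathbf 1\mathbf 1^\top-I,\qquad B^{(t)}\equiv(1-\lambda)\mathbf 1\mathbf 1^\top+K\lambda I,\qquad -\frac1{K-1}<\lambda<1 .
$$

The condition of Ghasemian et al. (2016) reads $(\gamma\theta/T)\lambda^2>\tanh(\gamma/T)$ in this notation. Its limit is $\theta>\lambda^{-2}$.

**Corollary 1 (Tracking below the Kesten–Stigum threshold).** *In the symmetric model, for every $\gamma$,*

$$
F(\theta,\gamma)\ge\frac1K\Phi\{1+(K-1)\lambda\}+\frac{K-1}K\Phi(1-\lambda)-\frac2\theta\{\log(1+K\theta)+1\}. \tag{7}
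$$

*Consequently, as $K\to\infty$:*

- *for fixed $\lambda\in(0,1)$, we have $\theta_c\le\{2+o(1)\}/\lambda$;*
- *for $\lambda=-c/(K-1)$ with fixed $c\in(0,1)$, we have $\theta_c\le\{4+o(1)\}K\log K/\Phi(1-c)$.*

In the heterophilic case, belief propagation tracks the communities with order $K\log K$ edges per node per switch, whereas the Kesten–Stigum condition requires order $K^2$. Kanade et al. (2016) showed that revealed labels can beat that condition in a static model with many communities. The difference here is that $K$ is held fixed as $\gamma\to\infty$, so the anchor's direct information about a node's current label decays to zero.

## 4. Discussion

In a stationary dynamic block model, any computational difficulty lies in finding the communities once. After that, following them optimally takes linear time, at every signal strength.

Several limits of the results should be kept in mind. We assume stationary Markov switching with a known generator, whereas Lin & Lei (2024) allow more general switching and use no anchor. We do not give an efficient algorithm, or a hardness proof, for the unanchored problem. The horizon $\gamma$ is arbitrary but fixed as $n\to\infty$; letting it grow polynomially in $n$ would require control of how errors accumulate. Finally, we expect that Assumption 3 cannot simply be dropped, because a long sparse period erases the anchor. Identity (6) holds for every density profile and may help to determine which profiles preserve optimality.

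## Appendix A. Pseudocode

1. Compute $\hat C^{(t)}$ from (3).
2. Store the cumulative products, and their inverses, of the matrices $e^{G/T}\exp\{-\operatorname{diag}(\hat C^{(t)}\pi)/T\}$. The transfer matrix between any two times is then one matrix product.
3. Set all messages to $\pi$.
4. Repeat $\ell$ times. At each node, run one forward–backward pass through its edge times. Obtain each outgoing message by dividing the belief at that time by the edge's incoming factor and normalizing.
5. Return a most probable label at each requested node and time.

## Appendix B. Proofs

### B.1. Proofs of the main results

**Proof of Lemma 1.** Fix a sign and omit it. Let $Q_t$ be the law of $\mu(t)$, and put

$$
\kappa_t(dB,dy)=d(t)\,\nu(dB)\,Q_t(dy),\qquad\kappa=dt\,\kappa_t .
$$

By Lemma 2, given the root path $x$, the points $(t_u,B_u,\mu_u(t_u))$ form a Poisson process with intensity $(By)(x_t)\,\kappa$. Let $\mathbb Q$ be the reference law under which $X_0\sim\pi$ and the points form an independent Poisson process with intensity $\kappa$. For a point $(t,B,y)$ write $Y=\operatorname{diag}(By)$, and set

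$$
W_t=\int(Y-I)\,d\kappa_t=d(t)\{\operatorname{diag}(\bar B\pi)-I\}.
$$

Define a row vector $\alpha_t$ and a column vector $\beta_t$ as follows. Take $\alpha_0$ to be the indicator of $X_0$ and $\beta_1=\mathbf 1$. Between points,

$$
\dot\alpha=\alpha(G-W_t),\qquad\dot\beta=-(G-W_t)\beta .
$$

At a point, $\alpha_t=\alpha_{t-}Y$ and $\beta_{t-}=Y\beta_t$.

These are the forward and backward variables of the smoother. By the Poisson likelihood formula, $\beta_0(a)$ is the density of $P_a$ with respect to the reference Poisson law. The product $Z=\alpha_t\beta_t=\beta_0(X_0)$ does not depend on $t$. It is the density, with respect to $\mathbb Q$, of the true law of $X_0$ and the points. Moreover,

$$
\mu(t)(a)=\alpha_t(a)\beta_t(a)/Z. \tag{8}
$$

If there are $N$ points, then for a constant $C$ the entries of $\alpha_t$ are at most $C^{N+1}$, and those of $\beta_t$ lie in $[C^{-N-1},C^{N+1}]$. Under both laws $N$ has all exponential moments. This justifies every interchange of integrals below.

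*Step 1: a pathwise identity.* Let $h_t=\alpha_tG\beta_t$ and write $[Y,G]=YG-GY$. Between points, $\dot h_t=-\alpha_t[W_t,G]\beta_t$. At a point, $h$ jumps by $\alpha_{t-}[Y,G]\beta_t$. Since $G\mathbf 1=0$, we have $h_1=0$. Hence

$$
-h_0=\sum_u\alpha_{t_u-}[Y_u,G]\beta_{t_u}-\int\alpha_t[Y,G]\beta_t\,d\kappa. \tag{9}
$$

*Step 2: averaging.* We use the Mecke formula (Last & Penrose, 2017, Theorem 4.1). For a Poisson process $\Pi$ with intensity $\kappa$ and integrable $\varphi$, it states that

$$
E\sum_{p\in\Pi}\varphi(p,\Pi)=\int E\,\varphi(p,\Pi+\delta_p)\,\kappa(dp).
$$

Adding a point $(t,B,y)$ leaves $\alpha_{t-}$ and $\beta_t$ unchanged, and replaces $Z$ by $\alpha_tY\beta_t=Z\,\mu(t)^\top By$. Multiply (9) by $\log Z$ and take expectations. The terms containing $\log Z$ on the right cancel, leaving

$$
-E_{\mathbb Q}(h_0\log Z)=\int E_{\mathbb Q}\big[\alpha_t[Y,G]\beta_t\,\log\{\mu(t)^\top By\}\big]\,d\kappa. \tag{10}
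$$

*Step 3: the right side of (10).* The function (8) is continuous at the points. Between them,

$$
Z\dot\mu(t)(a)=(\alpha_tG)(a)\beta_t(a)-\alpha_t(a)(G\beta_t)(a).
$$

Therefore $\alpha_t[Y,G]\beta_t=-Z\,\dot\mu(t)^\top By$. The factor $Z$ converts $\mathbb Q$ into the true law. Under $Q_t$, the variable $y$ is an independent copy of $\mu(t)$. So the right side of (10) equals

$$
-\int_0^1d(t)\int E\big[\dot\mu(t)^\top B\mu'(t)\,\log\{\mu(t)^\top B\mu'(t)\}\big]\,\nu(dB)\,dt .
$$

The bounds above show that $H$ is absolutely continuous. As $B$ is symmetric and $\Phi'=\log$, the integral over $\nu$ is $\dot H(t)/2$.

*Step 4: the left side of (10).* It equals $-\sum_{a,b}\pi_aG_{ab}E_{\mathbb Q}\{\beta_0(b)\log\beta_0(a)\}$. Stationarity, $\pi^\top G=0$, gives

$$
\sum_{a,b}\pi_aG_{ab}E_{\mathbb Q}\{\beta_0(b)\log\beta_0(b)\}=0 .
$$

Adding the two expressions yields

$$
\sum_{a\ne b}\pi_aG_{ab}E_{\mathbb Q}\Big\{\beta_0(b)\log\frac{\beta_0(b)}{\beta_0(a)}\Big\}=\sum_{a\ne b}\pi_aG_{ab}D_{ab}. \qquad\square
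$$

**Proof of Theorem 1.** By Assumption 3, there is a finite measure $\eta$ on $[0,1]$ with $d(t)=\eta([t,1])$ for almost every $t$. Lemma 1 becomes

$$
\sum_{a\ne b}\pi_aG_{ab}D^\pm_{ab}=\frac12\int\{H^\pm(0)-H^\pm(t)\}\,\eta(dt). \tag{11}
$$

Both $\mu^+(0)$ and $\mu^-(0)$ are the point mass at $X_0^o$, so $H^+(0)=H^-(0)$. By Lemma 2, $\mu^-(t)$ is a conditional expectation of $\mu^+(t)$. Jensen's inequality, applied to two independent trees, gives $H^+(t)\ge H^-(t)$. Hence (11) implies

$$
\sum_{a\ne b}\pi_aG_{ab}D^+_{ab}\le\sum_{a\ne b}\pi_aG_{ab}D^-_{ab}. \tag{12}
$$

Now mark each child of the root with both messages. Define $\kappa$ and $\mathbb Q$ as before, with $Q_t$ the joint law of $(\mu^-(t),\mu^+(t))$. By Lemma 2, the points $(t,B,y^-,y^+)$ have intensity $(By^+)(x_t)\kappa$ given the root path. Given $X_0^o=a$, their law therefore has density $\beta_0^+(a)$. Deleting the marks $y^+$ produces $P_a^-$, with density $\beta_0^-(a)$.

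Thus $r^\pm=\beta_0^\pm(b)/\beta_0^\pm(a)$ are likelihood ratios. Given $X_0^o=a$, the ratio $r^-$ is the conditional expectation of $r^+$ given the reduced points, and $D^\pm_{ab}=E(r^\pm\log r^\pm\mid X_0^o=a)$. Strict convexity gives $D^+_{ab}\ge D^-_{ab}$, with equality only if $r^+=r^-$ almost surely. By (12), equality holds whenever $G_{ab}>0$. All densities are positive and $G$ is irreducible, so

$$
\beta_0^+\ \text{is proportional to}\ \beta_0^-,\qquad\mathbb Q\text{-almost surely}. \tag{13}
$$

Restrict (13) to configurations with exactly one point. On these, $\mathbb Q$ is a positive multiple of $\kappa$. Let $M(s,t)$ be the propagator of $\dot\alpha=\alpha(G-W_t)$, which is the same for both signs. For a single point $(t,B,y^-,y^+)$,

$$
\beta_0^\pm=M(0,t)\operatorname{diag}(By^\pm)\,M(t,1)\mathbf 1 .
$$

The matrix $M(0,t)$ is invertible, being the fundamental matrix of a linear differential equation. The vector $M(t,1)\mathbf 1$ is positive. So (13) forces $By^+$ to be proportional to $By^-$ for $\kappa$-almost every point.

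Almost surely, then, $B_u\mu_u^+(t_u)$ is proportional to $B_u\mu_u^-(t_u)$ for every child $u$ of the root. Since $\Psi_t$ ignores rescaling, the limiting form of (5) gives $\mu^+(t)=\mu^-(t)$ for all $t$. Uniform convergence is part of Lemma 2. $\square$

**Proof of Theorem 2.** Let $i$, $V$, $\mathcal H$ and $p$ be as in Lemma 4, and put

$$
\epsilon_\ell=\sup_tE\|\mu^{+,\ell}(t)-\mu^{-,\ell}(t)\|_1 .
$$

By Theorem 1 and bounded convergence, $\epsilon_\ell\to0$.

(a) By Assumption 4, the exact posterior marginal equals $E(p\mid i,A,m^{(0)},\tilde m)$. The belief is measurable with respect to the same variables. Hence the expected distance between them is at most $E\|\hat\mu_i^\ell(t_n)-p\|_1$. Choose $t_n$ to attain the maximum in (a), and pass to convergent subsequences. Lemma 4 bounds the limit superior by $\epsilon_\ell$.

(b) For the upper bound,

$$
\Pr(\hat m_i^{(t_n)}=m_i^{(t_n)})=E\,p(\hat m_i^{(t_n)})\ge E\max_a\hat\mu_i^\ell(t_n)(a)-E\|\hat\mu^\ell_i(t_n)-p\|_1 .
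$$

So the limit superior of the error, without any permutation, is at most $1-E\max_a\mu^{-,\ell}(t)(a)+\epsilon_\ell$. This tends to $R(t)$.

For the lower bound, let $\check m$ be any function of $(A,m^{(0)},\tilde m)$. Draw an independent uniform sample $\mathcal S$ of $\lceil n^{1/2}\rceil$ nodes, and let $\hat\tau$ be the permutation minimizing the error of $\check m$ on $\mathcal S$. Hoeffding's inequality and a union bound over the $K!$ permutations give

$$
\Pr\{\hat\tau(\check m_i)\ne m_i^{(t_n)}\}\le E\,L(m^{(t_n)},\check m)+o(1),
$$

uniformly in $\check m$. Since $E|V|$ is bounded, $\mathcal S$ misses $V$ with probability tending to one. On that event, $\hat\tau(\check m_i)$ is determined by $\mathcal H$ and $\mathcal S$. Its probability of being correct is therefore at most $E\max_ap(a)+o(1)$. By Lemma 4,

$$
\liminf_n\ \inf_{\check m}E\,L(m^{(t_n)},\check m)\ge1-E\max_a\mu^{+,\ell}(t)(a).
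$$

The right side tends to $R(t)$ by Theorem 1. The upper bound with $\tilde m=m^{(0)}$ completes the proof. $\square$

**Proof of Theorem 3.** (a) Choose $e$ uniformly. By Assumption 2 and Skorokhod's representation, we may suppose that $(t_e,B^{(t_e)})$ converges almost surely to $(t,B)$ with law $dt\,\nu(dB)$, independently of the data. By the two-node form of Lemma 4, the stated estimate and $E(\xi_e\mid\mathcal H)$ converge jointly to

$$
\mu^{-,\ell}(t)^\top B\mu'^{-,\ell}(t)\qquad\text{and}\qquad\mu^{+,\ell}(t)^\top B\mu'^{+,\ell}(t).
$$

By Theorem 1, both tend to $\mu(t)^\top B\mu'(t)$. As in Theorem 2(a), the estimate therefore approximates $E(\xi_e\mid A,m^{(0)})$. All these variables are bounded, which gives the first limit and its attainment.

For the second limit, discard the networks after $t_e$. After rescaling time, the tree restricted to $[0,t]$ is the tree with parameters $(\theta,\gamma t)$, so the same argument applies.

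(b) The upper bound follows from (a). For the lower bound, put $\rho=\gamma\theta/(nT)$ and $\bar\xi_e=E\xi_e$. The divergence between Bernoulli laws satisfies

$$
\frac{(x-y)^2}{2\max(x,y)}\le\operatorname{kl}(x,y)\le\frac{(x-y)^2}{y(1-y)}. \tag{14}
$$

Give the triples independent uniform ranks $\zeta_e\in[0,1]$. Let $\mathcal A_e$ be generated by all the ranks and by the entries $A_{e'}$ with $\zeta_{e'}<\zeta_e$. Set

$$
a_e=E(\xi_e\mid\mathcal A_e,m^{(0)}),\qquad b_e=E(\xi_e\mid\mathcal A_e).
$$

Write $E_e$ for expectation given $\zeta_e>1-\delta$. The chain rule for mutual information and (14) give

$$
n\log K\ge I(m^{(0)};A)=\sum_eE\operatorname{kl}(\rho a_e,\rho b_e)\ge\frac{\rho\delta}{2c_2}\sum_eE_e(a_e-b_e)^2. \tag{15}
$$

The thinned data $A'_e=A_e1\{\zeta_e\le1-\delta\}$ follow the model with edge rate $(1-\delta)\theta$. When $\zeta_e>1-\delta$, the field $\mathcal A_e$ determines every entry of $A'$ other than $e$. The joint law of those entries and the paths is unaffected by this conditioning. Omitting the entry $e$ costs at most $c_2^2\Pr(A'_e=1)\le c_2^3\rho$ in mean squared error. Hence

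$$
E_e(a_e-\bar\xi_e)^2\ge g_e(A',m^{(0)})-c_2^3\rho. \tag{16}
$$

Also $E_e(b_e-\bar\xi_e)^2\le g_e(A)$, and orthogonality gives

$$
E_e(a_e-b_e)^2=E_e(a_e-\bar\xi_e)^2-E_e(b_e-\bar\xi_e)^2 .
$$

Substitute these bounds into (15), and use $\sum_e\rho=\gamma\theta(n-1)/2$. Applying (a) to $A'$ gives the lower bound.

(c) Deleting edges of the tree independently lowers $\theta$ and can only lose information. So $F$ is non-decreasing in $\theta$.

For $\gamma'<\gamma$, reveal the label of every vertex at time $s=1-\gamma'/\gamma$. By the Markov property, the subtrees attached at times before $s$ become irrelevant to $X_1^o$. By stationarity, what remains is a rescaled tree with parameters $(\theta,\gamma')$. Hence $F(\theta,\gamma)\le F(\theta,\gamma')$.

If $\theta>\theta_c$, choose $\theta'\in(\theta_c,\theta)$. Part (a) gives

$$
S(\theta',\gamma)\ge\int_0^1F(\theta',\gamma t)\,dt\ge F(\theta',\infty)>0 .
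$$

The claims for $\theta>\theta_c$ follow from monotonicity and from (b) with $(1-\delta)\theta=\theta'$.

For the converse we compare filtering with smoothing, in the spirit of Guo et al. (2008). Let $\mathcal I$ be the expected divergence of the law of $A$ given $m^{(0)}$ from the product of the $\operatorname{Bernoulli}(\rho\bar\xi_e)$ laws. Expand $\mathcal I$ by the chain rule, once in rank order and once in time order. By (14) and (16),

$$
\frac{\rho\delta}{2c_2}\sum_e\{g_e(A',m^{(0)})-c_2^3\rho\}\le\mathcal I\le\frac{\rho}{c_1(1-c_2\rho)}\sum_eg_e(A^{(\le t_e)},m^{(0)}).
$$

Part (a) now gives, for all $\theta$ and $\delta$,

$$
S\{(1-\delta)\theta,\gamma\}\le\frac{2c_2}{c_1\delta}\int_0^1F(\theta,\gamma t)\,dt .
$$

If $\theta<\theta_c$, the right side tends to zero as $\gamma\to\infty$. Every rate below $\theta_c$ can be written as $(1-\delta)\theta$ with $\theta<\theta_c$. $\square$

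**Proof of Corollary 1.** Here $B\pi=\mathbf 1$, so $W_t=0$. The edge times of the root form a Poisson process of rate $\gamma\theta$, whatever its path. If there are no edges, $\beta_0=\mathbf 1$. Otherwise $\beta_0=e^{t_1G}v$ for a positive vector $v$, where $t_1$ is the first edge time. Since

$$
e^{tG}=e^{-\gamma t}I+(1-e^{-\gamma t})K^{-1}\mathbf 1\mathbf 1^\top,
$$

we have

$$
\frac{\beta_0(b)}{\beta_0(a)}\le1+\frac K{e^{\gamma t_1}-1}\le1+\frac K{\gamma t_1}.
$$

Let $\mathcal E$ be a standard exponential variable. By Jensen's inequality, and because $-E\log\mathcal E<1$,

$$
D_{ab}\le E\log(1+K\theta/\mathcal E)=E\log(\mathcal E+K\theta)-E\log\mathcal E\le\log(1+K\theta)+1 .
$$

As $\sum_{a\ne b}\pi_aG_{ab}\le\gamma$, Lemma 1 gives $H(0)-H(1)\le2\{\log(1+K\theta)+1\}/\theta$. The value $H(0)$ is the sum of the first two terms in (7). Since $\Phi(x)\le(x-1)^2$ and $E\{\mu(1)^\top B\mu'(1)\}=1$, we have $H(1)\le F(\theta,\gamma)$. This proves (7).

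Finally, $H(0)=\lambda\log K+O(1)$ in the first regime, and $H(0)=\Phi(1-c)/K+O(K^{-2})$ in the second. Substitution in (7) gives the two bounds on $\theta_c$. $\square$

### B.2. Helper lemmata

We use the following continuity property of (2). Suppose $\Lambda_n\to\Lambda$ pointwise and boundedly, the lists $\mathcal L_n$ converge term by term to a list $\mathcal L$ with positive vectors, and $t_n\to t$. Then

$$
\Psi_{t_n}(a,\Lambda_n,\mathcal L_n)\to\Psi_t(a,\Lambda,\mathcal L). \tag{17}
$$

This follows from dominated convergence, since the chain is almost surely continuous at any fixed time. The normalized path measures converge in total variation, so $\Psi_t(a,\Lambda_n,\mathcal L_n)$ also converges uniformly in $t$.

**Lemma 2.** *Almost surely, $\mu^{\pm,\ell}(t)$ converges uniformly in $t$, and the limits satisfy (5) with the iteration indices removed. There are $\sigma$-fields $\mathcal F\subset\mathcal G$ such that*

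$$
\mu^-(t)=\Pr(X_t^o=\cdot\mid\mathcal F),\qquad\mu^+(t)=\Pr(X_t^o=\cdot\mid\mathcal G).
$$

*The field $\mathcal F$ is generated by the tree, its edge marks and all initial labels.*

*Given the root path $x$, the points $(t_u,B_u,\mu_u^-(t_u),\mu_u^+(t_u))$ form a Poisson process with intensity*

$$
(By^+)(x_t)\,d(t)\,dt\,\nu(dB)\,Q_t(dy^-,dy^+),
$$

*where $Q_t$ is the law of $(\mu^-(t),\mu^+(t))$. Keeping the messages of only one sign gives the analogous intensity with $By^-$ or $By^+$.*

*Proof.* Let $\mathbf P$ be the law of the whole tree $\omega$. Given $x$, the triples formed by $t_u$, $B_u$ and the subtree at $u$ are Poisson with intensity

$$
B\{x_t,X^o_t(\omega)\}\,d(t)\,dt\,\nu(dB)\,\mathbf P(d\omega).
$$

Replace each subtree by a statistic $O$, which may depend on $t$, and let $y_t(O)=\Pr(X_t^o=\cdot\mid O)$. The intensity becomes

$$
\{By_t(O)\}(x_t)\,d(t)\,dt\,\nu(dB)\,\mathbf P(dO). \tag{18}
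$$

Its total mass is $\Lambda(x)$, because $Ey_t(O)=\pi$. The likelihood of $x$ is therefore proportional to $e^{-\Lambda(x)}\prod_u\{B_uy_{t_u}(O_u)\}(x_{t_u})$. By Bayes' formula, the posterior of $X^o_t$ given $X_0^o$ and these points is the corresponding value of $\Psi_t$.

Let $O_v^{-,0}$ be trivial, and let $O_v^{+,0}$ be the whole subtree at $v$ with all its paths. Define

$$
O_v^{\pm,\ell+1}=\big(X_0^v,\{(t_u,B_u,O_u^{\pm,\ell})\}_u\big).
$$

By induction, $\mu^{\pm,\ell}(t)=\Pr(X_t^o=\cdot\mid O_o^{\pm,\ell})$. The minus observations generate increasing $\sigma$-fields, with limit $\mathcal F$. The plus observations generate decreasing $\sigma$-fields containing $\mathcal F$, with limit $\mathcal G$. Martingale convergence gives the limits for each fixed $t$.

By Fubini's theorem and the first intensity above, the messages of all children of the root converge almost surely at their edge times. Then (17) gives uniform convergence at the root and the limiting recursion. Finally, apply (18) to the statistic $(\mu^-(t),\mu^+(t))$, for which $y_t(O)=\mu^+(t)$, and to each of its coordinates. $\square$

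**Lemma 3.** *Let $\hat\pi_t$ be the empirical distribution of $m^{(t)}$. Under Assumptions 1, 3 and 4, both $\max_{t\in\mathcal T}\|\hat\pi_t-\pi\|$ and $\max_{t\in\mathcal T}\|\hat C^{(t)}-C^{(t)}\|$ tend to zero in probability.*

*Proof.* Let $\hat J_t(a,b)=n^{-1}\#\{i:\tilde m_i=a,\ m_i^{(t)}=b\}$. Hoeffding's inequality, a union bound over $\mathcal T$ and Assumption 4 give $\max_t\|\hat J_t-J_t\|\to0$ in probability. Taking column sums proves the first claim.

Condition on the paths and $\tilde m$. Each entry of $\tilde M^\top A^{(t)}\tilde M$ is a sum of independent Bernoulli variables with weights at most 2, and has mean $O(n/T)$. The conditional mean of $(T/n)\tilde M^\top A^{(t)}\tilde M$ is $\hat J_tC^{(t)}\hat J_t^\top+O(1/n)$. By Bernstein's inequality, a deviation of size $\epsilon$ has probability at most $2\exp(-c_\epsilon n/T)$. The sum of these bounds over $t$ tends to zero by Assumption 1. Finally, $J_t^{-1}$ is bounded on $[0,1]$, and the entries of $C^{(t)}$ are at least $c_1d(1)>0$. $\square$

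**Lemma 4.** *Suppose Assumptions 1–4 hold. Fix $\ell\ge1$, and let $t_n\in\mathcal T$ with $t_n\to t$. Let $i$ be a uniformly chosen node, and let $V$ be the set of nodes within distance $\ell-1$ of $i$ in the multigraph. Let $\mathcal H$ be generated by $i$, $A$, $m^{(0)}$, $\tilde m$ and the paths outside $V$. With $p=\Pr(m_i^{(t_n)}=\cdot\mid\mathcal H)$,*

$$
\big(\hat\mu_i^\ell(t_n),\,p\big)\to\big(\mu^{-,\ell}(t),\,\mu^{+,\ell}(t)\big)\quad\text{in distribution.}
$$

*For a uniform pair of nodes, take $V$ to be the union of their neighbourhoods. Then their beliefs and their joint conditional law converge jointly to $\mu^{-,\ell}(t)$, $\mu'^{-,\ell}(t)$ and $\mu^{+,\ell}(t)\otimes\mu'^{+,\ell}(t)$. If $t>0$, the statements remain true when networks after $t_n$ are discarded and the tree is restricted to $[0,t]$.*

*Proof.* *Local coupling.* Put $c=c_2d(0)$. Declare each triple a candidate with probability $c/(nT)$, independently of the paths. Retain a candidate with probability $C^{(t)}(m_j^{(t)},m_k^{(t)})/c$, using an independent uniform variable. This generates (1).

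Each node has a $\operatorname{Binomial}\{(n-1)T,c/(nT)\}$ number of candidates, and a bounded exploration revisits a node with probability $O(1/n)$. So breadth-first search couples the depth-$\ell$ candidate neighbourhood, with probability tending to one, to a $\operatorname{Poisson}(c)$ Galton–Watson tree. Its paths are independent with law $\mathbb P$, and its edge times are independent and uniform on $\mathcal T$.

By Assumption 2, the marks $(t_e,B^{(t_e)})$ can be coupled to converge almost surely to independent draws from $dt\,\nu(dB)$. The function $d$ and the paths are almost surely continuous at the limiting times. Hence the retention decisions eventually agree with their limits. The retained limiting tree is the tree of §3.2. Two roots give disjoint, independent trees with probability tending to one. Discarding edges after $t_n$ also passes to the limit, because almost surely no edge has time exactly $t$.

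*The belief.* Given the paths and $\tilde m$, the expected number of nodes within distance $\ell$ of any node is at most $\sum_{k\le\ell}c^k$. By Assumption 4, the neighbourhood of $i$ therefore contains no anchor error with probability tending to one. Put

$$
\Lambda_n(x)=T^{-1}\sum_{s\in\mathcal T}(C^{(s)}\pi)(x_s).
$$

Assumptions 2 and 3 imply that $\Lambda_n(x)\to\Lambda(x)$ boundedly for every path with finitely many jumps. By Lemma 3, $\sup_x|\hat\Lambda(x)-\Lambda_n(x)|\to0$ in probability. On a tree, (4) is the recursion (5) started from $\pi$, up to these approximations and the irrelevant scalar factors $d(t_e)$. Applying (17) at finitely many vertices gives $\hat\mu_i^\ell(t_n)\to\mu^{-,\ell}(t)$ in probability under the coupling.

*The oracle posterior.* The set $V$ is determined by $i$ and $A$. Given $\mathcal H$, the paths $(x^v)_{v\in V}$ have a density with respect to $\bigotimes_v\mathbb P_{m_v^{(0)}}$. It is proportional to the product of the Bernoulli likelihoods of all triples that meet $V$.

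Each edge contributes a factor proportional to $B^{(t_e)}$ evaluated at the labels of its endpoints. The logarithm of the contribution of the non-edges is

$$
-\sum_{v\in V}\frac1T\sum_{s\in\mathcal T}(C^{(s)}\hat\pi_s)(x^v_s)+O\Big(\frac{|V|^2+\#\{\text{edges meeting }V\}}n\Big),
$$

uniformly in the paths. By Lemma 3, this equals $-\sum_v\Lambda_n(x^v)+o_p(1)$, again uniformly.

The conditional law is thus within $o_p(1)$ in total variation of a tree-structured law whose paths at depth $\ell$ are fixed. Summing out that tree from the leaves gives recursion (5), started from point masses and with $\Lambda_n$ in place of $\Lambda$. By (17), $p\to\mu^{+,\ell}(t)$ in probability under the same coupling. For two disjoint neighbourhoods, the tree-structured law factorizes. If later networks are discarded, the sums over $s$ stop at $t_n$ and the argument is unchanged. $\square$
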